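# Optimal multiple stopping without uniform continuity: a sharp existence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kobylanski, Quenez and Rouy-Mironescu proved that optimal multiple stopping times exist when the reward is uniformly continuous in expectation. We prove existence for every decreasing limit of rewards satisfying a one-sided condition that is uniform only in the later stopping times. We also characterize the rewards for which existence survives every continuous perturbation. On a separable probability space, all of these are covered by our existence theorem, up to equality of expected payoffs. Joint continuity in expectation is not sufficient, even for two stopping times. Existence extends to infinite ordered sequences of stopping times, but fails for unordered ones.

## 1. Introduction

Let $(\Omega,\mathcal F,(\mathcal F_t)_{0\le t\le T},P)$ satisfy the usual conditions, with $T<\infty$. Let $\mathcal T$ be the set of $[0,T]$-valued stopping times and $\mathcal T_S=\{\theta\in\mathcal T:\theta\ge S\}$. Both carry the topology of convergence in probability. We abbreviate "upper semicontinuous" to "usc".

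A family $(\psi(\tau))_{\tau\in\mathcal T_S^d}$ of random variables is *local* if $\psi(\tau)=\psi(\tau')$ a.s. on $\{\tau=\tau'\}$. A *reward* is a local family with $\sup_\tau E|\psi(\tau)|<\infty$. For $d=0$, a reward is an integrable random variable. Every $d$-admissible family of [8] with finite value is a reward; we need neither positivity nor adaptedness.

Write $V(\psi)=\sup_\tau E\psi(\tau)$, the supremum being over the domain of $\psi$. Write $\psi^{i,\theta}$ for $\psi$ with its $i$-th argument frozen at $\theta$.

A *field* is a jointly measurable function on $\Omega\times[0,T]^d$, not necessarily adapted. We use two classes of fields.

- $\mathcal C$ is the Banach space of fields $G$ that are continuous in $t$, with $\|G\|=E\sup_t|G(t)|<\infty$.
- $\mathcal U$ is the set of $[-\infty,\infty)$-valued fields that are usc in $t$ and bounded above by an integrable random variable.

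### 1.1. Previous results

For $d=1$, upper semicontinuity in expectation along monotone sequences gives existence. See Bismut and Skalli [4] and Pennanen and Perkkiö [11] for processes, and Kobylanski and Quenez [7] for families.

For general $d$, the main existence theorem of Kobylanski, Quenez and Rouy-Mironescu [8, Theorem 3.2] assumes that, for every $i$ and every monotone sequence $\theta_n\to\theta$,
$$\sup_{\tau\in\mathcal T^{d-1}}\big|E\psi^{i,\theta_n}(\tau)-E\psi^{i,\theta}(\tau)\big|\to0.\tag{1}$$
Their description of optimal times as hitting times needs a further, almost sure, uniform right-continuity assumption.

Li extended this theory to nonlinear expectations [9], and later constructed optimal strategies under hypotheses of upper semicontinuity in expectation [10]. I had access only to the abstract of [10], so I do not compare hypotheses with it line by line. Instead, Theorem 2 gives a comparison with *every* sufficient condition that is preserved by adding a continuous reward.

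Compactness of randomized stopping times [1], used for several stopping times in [2], is another route to existence when the reward is itself a pathwise usc field. I do not claim that special case as new.

### 1.2. New results

Call a reward $\psi$ on $\mathcal T^d$ **forward usc** if the following holds. For every $i$, every index set $I\not\ni i$, every $\rho\in\mathcal T^I$ and every monotone sequence $\theta_n\to\theta$,
$$\limsup_n\ \sup_\tau E\big[\psi^{i,\theta_n}(\tau)-\psi^{i,\theta}(\tau)\big]\le0,\tag{2}$$
where the supremum is over $\tau=(\tau_j)_{j\ne i}$ with $\tau_j=\rho_j$ for $j\in I$ and $\tau_j\ge\theta_n$ for $j\notin I$.

Thus (2) is one-sided, and it is uniform only over times later than $\theta_n$. Clearly (1) implies (2).

**Theorem 1 (existence).** Let $\psi_n$ be forward usc rewards with $\psi_n(\tau)\downarrow\psi(\tau)\in[-\infty,\infty)$ a.s. for every $\tau\in\mathcal T^d$. Then, for every $S\in\mathcal T$, $E\psi$ attains its maximum on $\mathcal T_S^d$. If the maximum is finite, every maximizer $\tau^*$ satisfies
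$$E[\psi(\tau^*)\mid\mathcal F_S]=\operatorname*{ess\,sup}_{\tau\in\mathcal T_S^d}E[\psi(\tau)\mid\mathcal F_S].$$

The class covered by Theorem 1 is closed under sums. It contains:

1. every reward satisfying (1), or only its one-sided version;
2. every $G\in\mathcal U$, and hence every random closed constraint on $\tau$;
3. every payoff $g(\tau_1,X_{\tau_1},\dots,\tau_d,X_{\tau_d})$ bounded above by an integrable variable, where $g$ is usc and $X$ is an adapted, càdlàg, quasi-left-continuous process in $\mathbb R^k$.

Already $\mathbf 1_{\{\tau_2-\tau_1\ge\delta\}}$, with $0<\delta<T$, violates the one-sided version of (1).

To state the converse, recall the auxiliary rewards of [8]. For a reward $\psi$ on $\mathcal T_S^d$ and $\theta\in\mathcal T_S$, put
$$u^i(\theta)=u^i[\psi](\theta)=\operatorname*{ess\,sup}_{\tau\in\mathcal T_\theta^{d-1}}E[\psi^{i,\theta}(\tau)\mid\mathcal F_\theta],\qquad \phi=\max_i u^i.$$
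The restrictions of the $\psi^{i,\theta}$ to $\mathcal T_\theta^{d-1}$ are the *sections* of $\psi$. Recursively, call $\psi$ **nested usc** if every $Eu^i$ is usc on $\mathcal T_S$ and every section is nested usc. The condition is void for $d=0$.

**Theorem 2 (characterization).** For a reward $\psi$ on $\mathcal T^d$, the following are equivalent.

- **(a)** For every $G\in\mathcal C$, $E[\psi+G]$ attains its maximum on $\mathcal T^d$.
- **(b)** For every $G\in\mathcal C$, $\psi+G$ is nested usc.
- **(c)** For every $G\in\mathcal U$ and $S\in\mathcal T$, $E[\psi+G]$ attains its maximum on $\mathcal T_S^d$.

If $L^1(P)$ is separable, they are also equivalent to:

- **(d)** There is $\Psi\in\mathcal U$ with $E\psi(\tau)=E\Psi(\tau)$ for all $\tau\in\mathcal T^d$.

Call a reward on $\mathcal T_S^d$ *stable* if it satisfies (b).

Theorem 2 shows in what sense Theorem 1 is best possible. Any sufficient condition for existence that is preserved by adding elements of $\mathcal C$ implies (a). In the separable case, (d) then makes the problem an instance of Theorem 1. For conditions formulated for adapted nonnegative families, "adding $G$" means adding $E[G(\tau)+\sup_t|G(t)|\mid\mathcal F_{\max_j\tau_j}]$.

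Statement (d) is a multiparameter, semicontinuous analogue of Bismut's representation of regular processes as projections of continuous ones [3].

**Theorem 3 (infinitely many ordered times).** For $n\ge1$, let $\psi_n$ be a stable reward on $\mathcal T^n$. Suppose that $\psi_n(\tau_1,\dots,\tau_n)\downarrow\psi(\tau)$ a.s. for every nondecreasing sequence $\tau$ of stopping times. Then $E\psi$ attains its maximum over nondecreasing sequences in $\mathcal T_S$. This applies to every usc field on $[0,T]^{\mathbb N}$ that is bounded above by an integrable variable.

**Theorem 4 (two obstructions).** In a Brownian filtration there are adapted $[0,1]$-valued fields of the following two kinds, for which the supremum is not attained.

- **(i)** A field on $[0,T]^2$ such that $\tau\mapsto\Psi(\tau)$ is continuous from $\mathcal T^2$ to $L^1$, and (1) holds for $i=2$.
- **(ii)** A pathwise continuous field on $[0,T]^{\mathbb N}$, the supremum being over all of $\mathcal T^{\mathbb N}$.

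We also obtain the hitting time description without any additional assumption (end of Section 3).

## 2. Preliminaries

### 2.1. Standard facts

Stopping times in $\mathcal T_\theta$ can be pasted along events of $\mathcal F_\theta$. As in [8], this has the following consequences. The conditional expectations defining $u^i(\theta)$ are directed upwards. The family $u^i$ is an adapted reward, and $Eu^i(\theta)$ is the value of the section $\psi^{i,\theta}$. If $\theta=\min_j\tau_j$, then
$$E[\psi(\tau)\mid\mathcal F_\theta]\le u^i(\theta)\quad\text{on }\{\tau_i=\theta\}.\tag{3}$$
Using (3) in one direction, and pasting according to a maximizing index in the other, gives the reduction formula of [8]:
$$\sup_{\mathcal T_\sigma^d}E\psi=\sup_{\mathcal T_\sigma}E\phi\qquad(\sigma\in\mathcal T_S).\tag{4}$$

Besides textbook results, we use the following two.

**Aggregation** ([5]; [6, Appendix I]). Let $(Z(\theta))_{\theta\in\mathcal T}$ be a *supermartingale family*: local, adapted and integrable, with $E[Z(\sigma)\mid\mathcal F_\theta]\le Z(\theta)$ for $\theta\le\sigma$. Then $Z(\theta)=Z_\theta$ for an optional process $Z$. If $Z\ge0$, the Mertens decomposition gives a càdlàg local martingale $L\ge Z$ with $L_0=Z_0$.

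**Simons' inequality** [12]. Let $(f_n)$ be uniformly bounded real functions on a set. Suppose that $\sum_n\lambda_nf_n$ attains its supremum whenever $\lambda_n\ge0$ and $\sum_n\lambda_n=1$. Then
$$\inf_{f\in\operatorname{conv}(f_n)}\sup f\le\sup\,\limsup_n f_n.$$

### 2.2. One stopping time

A function $f$ on $\mathcal T_S$ is *modular* if $f(\alpha\wedge\beta)+f(\alpha\vee\beta)=f(\alpha)+f(\beta)$. By locality, $Eu$ is bounded and modular for every reward $u$ on $\mathcal T_S$. The next lemma uses a lattice argument familiar from submodular optimization.

**Lemma 5.**

1. A bounded modular function that is usc along monotone sequences is usc.
2. Let $f_1\ge f_2\ge\cdots$ be bounded, modular and usc, and let $c=\lim_n(\sup f_n)$. Then there is $\theta$ with $f_n(\theta)\ge c$ for all $n$.

*Proof.* 1. Let $\theta_n\to\theta$. Passing to a subsequence, assume a.s. convergence. Since $f(\theta_n)=f(\theta_n\vee\theta)+f(\theta_n\wedge\theta)-f(\theta)$, we may assume that all $\theta_n\ge\theta$ or that all $\theta_n\le\theta$. We treat the first case; the second is symmetric.

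Let $\sigma_n=\sup_{k\ge n}\theta_k$ and $w_n=\sup\{f(\rho):\theta\le\rho\le\sigma_n\}$. Choose $\rho_n$ in this interval with $f(\rho_n)\ge w_n-2^{-n}$. Put $\alpha_{n,k}=\rho_n\wedge\dots\wedge\rho_k$. Since $\theta\le\rho_n\vee\alpha_{n+1,k}\le\sigma_n$, modularity gives $f(\alpha_{n,k})\ge f(\alpha_{n+1,k})-2^{-n}$. Hence
$$f(\alpha_{n,k})\ge w_k-2^{1-n}\ge f(\theta_k)-2^{1-n}.$$
Now $\alpha_{n,k}\downarrow\theta$ as $k\to\infty$. Let $k\to\infty$ and then $n\to\infty$.

2. We may assume $c>-\infty$ and, passing to a subsequence, $\sup f_n\le c+2^{-n}$. Choose $\rho_n$ with $f_n(\rho_n)\ge c-2^{-n}$, and define $\alpha_{n,k}$ as above. Modularity gives $f_n(\alpha_{n,k})\ge f_{n+1}(\alpha_{n+1,k})-2^{1-n}$, so $f_n(\alpha_{n,k})\ge c-2^{2-n}$.

Put $\alpha_n=\inf_{k\ge n}\rho_k$. For $l\le n$ we obtain $f_l(\alpha_n)\ge f_n(\alpha_n)\ge c-2^{2-n}$. Take for $\theta$ the increasing limit of the $\alpha_n$. ∎

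**Lemma 6.** Let $u^1,\dots,u^d$ be adapted rewards on $\mathcal T_S$ with every $Eu^i$ usc. Then each $u^i$ is given by an optional process, and $E\max_iu^i$ is usc.

*Proof.* We use penalized Snell envelopes, in the spirit of [5]. The family
$$Z_n^i(\theta)=\operatorname*{ess\,sup}_{\sigma\ge\theta\vee S}E[u^i(\sigma)-n\sigma\mid\mathcal F_\theta]$$
is a supermartingale family. For $\theta\ge S$, the variables $u_n^i(\theta)=Z_n^i(\theta)+n\theta$ decrease in $n$ and dominate $u^i(\theta)$. Since $Eu^i$ is bounded and usc,
$$Eu_n^i(\theta)=\sup_{\sigma\ge\theta}\big(Eu^i(\sigma)-nE[\sigma-\theta]\big)\to Eu^i(\theta).$$
So $u_n^i(\theta)\downarrow u^i(\theta)$ a.s. Aggregating the $Z_n^i$ proves the first assertion.

Put $\phi=\max_iu^i$. By Lemma 5, it suffices to consider monotone sequences.

Suppose $\theta_k\downarrow\theta$. By backward supermartingale convergence and right-continuity of the filtration, $Z_n^i(\theta_k)$ converges in $L^1$ to an $\mathcal F_\theta$-measurable limit. This limit is at most $Z_n^i(\theta)$. Therefore $\limsup_kE\phi(\theta_k)\le E\max_iu_n^i(\theta)$, and the right side decreases to $E\phi(\theta)$.

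Suppose $\theta_k\uparrow\theta$. Choose an $\mathcal F_{\theta_k}$-measurable partition $(B_k^i)_i$ with $\phi(\theta_k)=u^i(\theta_k)$ on $B_k^i$. Let $\sigma_k^i$ equal $\theta_k$ on $B_k^i$ and $\theta$ elsewhere. These stopping times converge to $\theta$, and
$$E\phi(\theta_k)-E\phi(\theta)\le\sum_i\big(Eu^i(\sigma_k^i)-Eu^i(\theta)\big).$$
The right side has nonpositive upper limit. ∎

## 3. Existence

If $\psi$ is nested usc on $\mathcal T_S^d$, so is its restriction to $\mathcal T_{S'}^d$ for $S'\ge S$.

So is $\mathbf 1_B\psi$ for $B\in\mathcal F_S$. This follows by induction on $d$, because $u^i[\mathbf 1_B\psi]=\mathbf 1_Bu^i[\psi]$ and
$$E[\mathbf 1_Bu^i(\theta)]=Eu^i(\theta\mathbf 1_B+T\mathbf 1_{B^c})-E[\mathbf 1_{B^c}u^i(T)].$$

**Proposition 7.** Let $\psi_n$ be nested usc rewards on $\mathcal T_S^d$, with $\psi_n(\tau)\downarrow\psi(\tau)$ a.s. for every $\tau$. Then there is $\tau^*$ with
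$$E\psi(\tau^*)=V(\psi)=\lim_nV(\psi_n).$$

*Proof.* We use induction on $d$. The case $d=0$ is monotone convergence.

Let $c=\lim_nV(\psi_n)$, so that $V(\psi)\le c$. Put $f_n=E\max_iu^i[\psi_n]$. By (4) and Lemmas 5 and 6, there is $\theta\in\mathcal T_S$ with $f_n(\theta)\ge c$ for all $n$.

Let $y^i$ be the decreasing limit of $u^i[\psi_n](\theta)$. Choose an $\mathcal F_\theta$-measurable partition $(B_i)$ with $y^i=\max_jy^j$ on $B_i$. The induction hypothesis, applied to the sections $\mathbf 1_{B_i}\psi_n^{i,\theta}$, gives $\tau^i\in\mathcal T_\theta^{d-1}$ with
$$E[\mathbf 1_{B_i}\psi^{i,\theta}(\tau^i)]=E[\mathbf 1_{B_i}y^i].$$
On $B_i$, let $\tau^*$ be $\tau^i$ with $\theta$ inserted in position $i$. Then $\tau^*\in\mathcal T_S^d$ and
$$E\psi(\tau^*)=E\max_iy^i=\lim_nf_n(\theta)\ge c.\qquad∎$$

**Proposition 8.** Every forward usc reward is nested usc.

*Proof.* We use induction on $d$. Fix $i$ and $\theta$. The reward $\chi=\psi^{i,\theta}$ is forward usc on the whole of $\mathcal T^{d-1}$: add $i$ to the set of fixed indices. So $\chi$ is nested usc, and hence so is the section.

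Put $w(\sigma)=\sup_{\mathcal T_\sigma^{d-1}}E\chi$, so that $w(\theta)=Eu^i(\theta)$. For monotone $\theta_n\to\theta$, condition (2) with $I=\emptyset$ gives
$$\limsup_nEu^i(\theta_n)\le\limsup_nw(\theta_n).$$
If $d=1$ or $\theta_n\downarrow\theta$, then $w(\theta_n)\le w(\theta)$.

Suppose $d\ge2$ and $\theta_n\uparrow\theta$. The function $f=E\max_ju^j[\chi]$ is modular, and it is usc by Lemma 6. By (4), choose $\rho_n\ge\theta_n$ with $f(\rho_n)\ge w(\theta_n)-1/n$. Since $\rho_n\wedge\theta\to\theta$,
$$f(\rho_n)=f(\rho_n\vee\theta)+f(\rho_n\wedge\theta)-f(\theta)\le w(\theta)+o(1).$$
Thus $Eu^i$ is usc along monotone sequences, and Lemma 5 applies. ∎

**Proof of Theorem 1.** Existence follows from Propositions 7 and 8. Suppose the maximum is finite and $E[\psi(\tau)\mid\mathcal F_S]>E[\psi(\tau^*)\mid\mathcal F_S]$ with positive probability. Using $\tau$ on that event and $\tau^*$ elsewhere would increase the expectation, which is impossible. ∎

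**The listed examples.** Elements of $\mathcal C$ satisfy (1), by uniform continuity and dominated convergence. Every $G\in\mathcal U$ is the decreasing limit of
$$G_n(t)=\sup_s\big(G(s)\vee(-n)-n|t-s|\big).$$
These fields belong to $\mathcal C$; they are measurable by the projection theorem.

For the third example, let $M\ge0$ be an integrable upper bound, and regularize $g\wedge M$ in the same way in all its arguments. This gives $n$-Lipschitz functions with values in $[-n,M]$. The resulting rewards satisfy (1), because $X_{\theta_k}\to X_\theta$ a.s. along monotone sequences.

**Hitting times.** Let $\psi$ be nested usc. By Lemma 6 and aggregation, $\phi$ and its Snell envelope $v$ are given by optional processes. We claim that
$$\theta^*=\inf\{t\ge S:v_t=\phi_t\}$$
maximizes $E\phi$.

Lemma 5 gives a maximizer $\hat\theta$. It satisfies $v_{\hat\theta}=\phi_{\hat\theta}$, since $Ev_S=E\phi_{\hat\theta}\le Ev_{\hat\theta}\le Ev_S$. Apply the optional section theorem to $\{v=\phi\}\cap[\theta^*,\theta^*+1/n]$ and take the minimum with $\hat\theta$. This gives stopping times $\theta_n\le\hat\theta$ with $\theta_n\to\theta^*$ and $v_{\theta_n}=\phi_{\theta_n}$. Then $E\phi_{\theta_n}=Ev_{\theta_n}\ge Ev_{\hat\theta}$, and upper semicontinuity proves the claim.

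Repeating this in the sections, and pasting as in Proposition 7, constructs an optimal tuple from hitting times.

## 4. Equivalence of (a), (b) and (c)

Proposition 7 gives (b)⇒(c), and (c)⇒(a) is trivial. For (a)⇒(b) we need a penalization that works without uniform integrability.

**Lemma 9.** Let $\psi$ be a reward on $\mathcal T_S^d$. Fix $i$ and $\theta\in\mathcal T_S$, and define the random retraction $r$ by
$$r_i(t)=\theta,\qquad r_j(t)=t_j\vee\theta\quad(j\ne i).$$
There is a bounded sequence $(H_n)$ in $\mathcal C$, vanishing where $r(t)=t$, such that
$$E\psi(\tau)-E\psi(r(\tau))\le\liminf_nEH_n(\tau)\qquad(\tau\in\mathcal T_S^d).$$

*Proof.* The family $Z(\sigma)=\operatorname{ess\,sup}_{\tau\in\mathcal T^d_{\sigma\vee S}}E[|\psi(\tau)|\mid\mathcal F_\sigma]$ is a nonnegative supermartingale family. Let $L\ge Z$ be a càdlàg local martingale with $L_0=Z(0)$. Let $(T_n)$ be a localizing sequence with $T_n=T$ eventually, a.s. Using the maximum norm on $\mathbb R^d$, put
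$$H_n(t)=2L_{T_n}\big(1\wedge n|t-r(t)|\big).$$
Then $\|H_n\|\le2EL_0$.

Fix $\tau$. Let $\sigma=\theta\wedge\min_j\tau_j$ and $B=\{\tau\ne r(\tau)\}$. We have $B^c=\{\tau_i=\theta=\sigma\}\in\mathcal F_\sigma$. Both $\tau$ and $r(\tau)$ lie in $\mathcal T_\sigma^d$, so
$$E\psi(\tau)-E\psi(r(\tau))\le2E[\mathbf 1_BL_\sigma].$$

For $\varepsilon>0$, let $\rho=(\sigma+\varepsilon)\wedge T$ and
$$Y=\max_j|\tau_j\wedge\rho-r_j(\tau)\wedge\rho|.$$
Then $Y$ is $\mathcal F_\rho$-measurable and $Y\le|\tau-r(\tau)|$. On $B$ there is an index $j$ for which one of $\tau_j,r_j(\tau)$ equals $\sigma$ and the other is larger. Hence $\{Y>0\}=B$. Optional sampling and Fatou's lemma give
$$\liminf_nEH_n(\tau)\ge\liminf_n2E[L_{T_n\wedge\rho}(1\wedge nY)]\ge2E[\mathbf 1_BL_\rho].$$
Let $\varepsilon\downarrow0$ and apply Fatou's lemma again. ∎

**Proof of (a)⇒(b).** Say that a reward $\psi$ on $\mathcal T_S^d$ has property (P) if, for every bounded sequence $(G_n)$ in $\mathcal C$,
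$$\inf_{G\in\operatorname{conv}(G_n)}V(\psi+G)\le\sup_\tau\Big(E\psi(\tau)+\limsup_nEG_n(\tau)\Big).$$
By Simons' inequality, (a) implies (P) for every $\psi+G$ with $G\in\mathcal C$. It remains to show that (P) implies nested usc. By induction, it suffices to show that each $Eu^i$ is usc and that sections inherit (P). Fix $i$ and $\theta$, and take $r,H_n$ from Lemma 9.

*Upper semicontinuity.* Let $\theta_k\to\theta$. Choose $\tau^k\in\mathcal T_{\theta_k}^d$ with $\tau_i^k=\theta_k$ and $E\psi(\tau^k)\ge Eu^i(\theta_k)-1/k$. Since $|\tau^k-r(\tau^k)|\le|\theta_k-\theta|$, we have $EH(\tau^k)\to0$ for every $H\in\operatorname{conv}(H_n)$. By (P) and Lemma 9,
$$\limsup_kEu^i(\theta_k)\le\inf_{H\in\operatorname{conv}(H_n)}V(\psi-H)\le\sup_\tau E\psi(r(\tau))=Eu^i(\theta).$$

*Sections.* Identify $\mathcal T_\theta^{d-1}$ with $\{\tau:r(\tau)=\tau\}$. Let $(G_n)$ be a bounded sequence in $\mathcal C$ not depending on $t_i$, and put $\tilde G_n=G_n\circ r-H_n$. Since $\tilde G_n=G_n$ on the domain of the section,
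$$\inf_{G\in\operatorname{conv}(G_n)}\ \sup_{r(\tau)=\tau}E[\psi+G](\tau)\le\inf_{\tilde G\in\operatorname{conv}(\tilde G_n)}V(\psi+\tilde G).$$
By (P) and Lemma 9, the right side is at most
$$\sup_\tau\Big(E\psi(r(\tau))+\limsup_nEG_n(r(\tau))\Big).$$
This is (P) for the section. ∎

## 5. The representation (d)

Theorem 1 gives (d)⇒(a). We now prove (b)⇒(d), assuming that $L^1(P)$, and hence $\mathcal C$, is separable.

Elements of $\mathcal C$ are stable. Stability is preserved by adding elements of $\mathcal C$ and by taking sections. By Proposition 7, every stable $\psi$ satisfies
$$V(\psi+G_n)\downarrow V(\psi+G)\quad\text{whenever }G_n\in\mathcal C,\ G_n\downarrow G.\tag{5}$$

### 5.1. Relaxation

Let $K\subset\mathcal C^*$ be the weak\* closed convex hull of the functionals $\delta_\tau:G\mapsto EG(\tau)$, for $\tau\in\mathcal T_S^d$. It is weak\* compact, as in [1]. We regard each $G\in\mathcal C$ as the continuous affine function $\mu\mapsto\mu(G)$ on $K$. Note that $\mu(G)\le V(G)$.

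Each $\mu\in K$ is positive, and $\mu(Y)=EY$ when $Y$ does not depend on $t$. If $G_n\downarrow0$ in $\mathcal C$, then $\|G_n\|\to0$ by Dini's theorem. So $\mu$ is a Daniell integral. It defines a probability measure on $\Omega\times[0,T]^d$ with first marginal $P$.

For stable $\psi$, define
$$J_\psi(\mu)=\inf_{G\in\mathcal C}\big(\mu(G)+V(\psi-G)\big).$$
This function is concave and usc, and $|J_\psi|\le V(|\psi|)$. In particular $J_0=0$. Moreover,
$$J_\psi(\delta_\tau)=E\psi(\tau).\tag{6}$$
The inequality "$\ge$" is immediate. For "$\le$", take $G=n|t-\tau|$ and use (5).

**Lemma 10.** Let $A$ be a real-valued field with $V(|A|)<\infty$, and let $\mu\in K$. Then $A\in L^1(\mu)$ and $\mu(A)\le V(A)$. For stable $\psi$,
$$J_\psi(\mu)\le\mu(A)+V(\psi-A).$$

*Proof.* First suppose $A\in L^1(\mu)$, and let $\varepsilon>0$. Daniell's construction gives an increasing sequence $G_n\in\mathcal C$ with $\lim_nG_n\ge A$ everywhere and $\mu(G_n)\le\mu(A)+\varepsilon$. By (5),
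$$J_\psi(\mu)\le\lim_n\big(\mu(G_n)+V(\psi-G_n)\big)\le\mu(A)+\varepsilon+V(\psi-A).$$
Taking $\psi=0$ and replacing $A$ by $-A$ gives $\mu(A)\le V(A)$.

For general $A$, apply this last inequality to $|A|\wedge n$. It yields $\mu(|A|)\le V(|A|)<\infty$. ∎

### 5.2. The relaxed value is affine

We use the following separation property.

**(S)** *If $J_\psi$ is affine and $G_1,G_2\in\mathcal C$ are strictly larger than $J_\psi$ on $K$, then there is $A\in\mathcal C$ with $J_\psi<A<G_k$ on $K$ for $k=1,2$.*

Indeed, the convex hull of the graphs of $G_1$ and $G_2$ is compact. Since $J_\psi$ is affine, this hull misses the closed convex hypograph of $J_\psi$. A hyperplane separates the two sets strictly. It is not vertical, because both sets project onto $K$. Hence it is the graph of some $A\in\mathcal C$.

**Lemma 11.** $J_\psi$ is affine for every stable $\psi$.

*Proof.* We use induction on $d$, for all starting times simultaneously. For $d=0$, $K$ is a point.

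Let $\mu=\lambda_1\mu_1+\lambda_2\mu_2$ be a convex combination in $K$. Fix $G_1,G_2\in\mathcal C$ and $\varepsilon>0$. Since $J_\psi$ is concave, it suffices to prove
$$J_\psi(\mu)\le\sum_{k=1}^2\lambda_k\big(\mu_k(G_k)+V(\psi-G_k)\big)+\varepsilon.\tag{7}$$

*Step 1: interpolation in the sections.* For stable $\chi$, Lemma 6 lets us regard $u^i[\chi]$ as a real-valued optional process. For $A\in\mathcal C$, put
$$e_A^i=\sum_{k=1}^2\big(u^i[\psi-A]+u^i[A-G_k]-u^i[\psi-G_k]\big).$$
Both summands are nonnegative at every $\theta\in\mathcal T_S$.

Fix $i,\theta$ and $\eta>0$, and let $c_k=Eu^i[\psi-G_k](\theta)$. By the induction hypothesis, (S) applies to the section $\psi^{i,\theta}$ and the fields $G_k^{i,\theta}+c_k+\eta$. It gives $A\in\mathcal C$, independent of $t_i$, such that
$$Eu^i[\psi-A](\theta)\le0,\qquad Eu^i[A-G_k](\theta)\le c_k+\eta.$$
Thus $Ee_A^i(\theta)\le2\eta$.

The map $A\mapsto Ee_A^i(\theta)$ is Lipschitz. So, for a fixed dense sequence $(A_j)$ in $\mathcal C$,
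$$\inf_je_{A_j}^i(\theta)=0\quad\text{a.s., for all }i\text{ and all }\theta\in\mathcal T_S.\tag{8}$$

*Step 2: gluing at the first stop.* Let $s(t)=\min_jt_j$, and let $i(t)$ be the least index attaining this minimum. Define the fields
$$N[\chi](t)=u^{i(t)}[\chi]_{s(t)},\qquad e_j(t)=\big(e^{i(t)}_{A_j}\big)_{s(t)}.$$
At $t=\tau\in\mathcal T_S^d$ they are $\mathcal F_{s(\tau)}$-measurable. By (3) and (4),
$$E[\chi(\tau)\mid\mathcal F_{s(\tau)}]\le N[\chi](\tau),\qquad EN[\chi](\tau)\le V(\chi).\tag{9}$$
Also $V(|N[\chi]|)<\infty$. For $A\in\mathcal C$, write $\hat A=A+N[\psi-A]$.

Let $O_j$ be the set of $(\omega,t)$ at which $j$ is the first index with $e_j\le\varepsilon$. Let $R_n$ be the complement of $O_1\cup\dots\cup O_n$. By (8), $\bigcap_nR_n$ is null for every $\delta_\tau$. By Lemma 10, it is $\mu_2$-null. Put
$$F_k=\sum_{j\le n}\mathbf 1_{O_j}\hat A_j+\mathbf 1_{R_n}\hat G_k\qquad(k=1,2).$$
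The events $\{\tau\in O_j\}$ belong to $\mathcal F_{s(\tau)}$. So (9) and the definition of $O_j$ give
$$E[(\psi-F_k)(\tau)\mid\mathcal F_{s(\tau)}]\le0,$$
$$E[(F_k-G_k)(\tau)\mid\mathcal F_{s(\tau)}]\le N[\psi-G_k](\tau)+\varepsilon.$$
Hence $V(\psi-F_k)\le0$ and $V(F_k-G_k)\le V(\psi-G_k)+\varepsilon$. Lemma 10 now yields
$$\mu_k(F_k)\le\mu_k(G_k)+V(\psi-G_k)+\varepsilon$$
and
$$J_\psi(\mu)\le\mu(F_1)\le\sum_k\lambda_k\mu_k(F_k)+\mu_2\big(\mathbf 1_{R_n}|\hat G_1-\hat G_2|\big).$$
The last term tends to $0$ as $n\to\infty$, by dominated convergence. This proves (7). ∎

### 5.3. From expectations to paths

From now on in this section, $S=0$.

**Lemma 12.** If $G\in\mathcal C$ is nonnegative on $K$, then it is a uniform limit on $K$ of pathwise nonnegative elements of $\mathcal C$.

*Proof.* Suppose not. Separate $G$ in $C(K)$ from the closure of the cone of pathwise nonnegative elements, using a signed measure on $K$. Taking barycentres of its positive and negative parts gives a functional $\lambda=a\mu-b\nu$, with $\mu,\nu\in K$ and $a,b\ge0$. It is nonnegative on pathwise nonnegative elements of $\mathcal C$, and $\lambda(G)<0$.

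Positivity gives $|\lambda(H)|\le(a-b)\|H\|$ for $H\in\mathcal C$. So $a>b$, and we may normalize to $a-b=1$. As before, $\lambda$ is a probability measure with marginal $P$. Disintegrate it as $P(d\omega)\lambda_\omega(dt)$.

Let $g$ be continuous, and let $Y$ be bounded with $E[Y\mid\mathcal F_s]=0$. Every $\delta_\tau$ vanishes on the field $Yg(t_1\wedge s,\dots,t_d\wedge s)$, and hence so does $\lambda$. Thus the law of $(t_j\wedge s)_j$ under $\lambda_\omega$ is $\mathcal F_s$-measurable.

We now sample sequentially, as in Kuhn's theorem on behaviour strategies. For $1\le k<n$, put $s_k=kT/n$ and $I_k(t)=\{j:t_j<s_k\}$. Let $[t]_j$ be the first $s_k$ with $j\in I_k(t)$, or $T$ if there is none. Then $|[t]-t|\le T/n$. The law of $(I_1,\dots,I_k)$ under $\lambda_\omega$ is $\mathcal F_{s_k}$-measurable.

Fix an ordering of the subsets of $\{1,\dots,d\}$. For $z\in(0,1)^{n-1}$, let $I_k^z$ be the $z_k$-quantile of the conditional law of $I_k$ under $\lambda_\omega$, given $I_l=I_l^z$ for $l<k$. Then $I_k^z$ is $\mathcal F_{s_k}$-measurable. Let $\tau_j^z$ be the first $s_k$ with $j\in I_k^z$, or $T$ if there is none.

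We have $\tau^z\in\mathcal T^d$. For a.e. $\omega$, the law of $\tau^z(\omega)$ under $dz$ is the law of $[t]$ under $\lambda_\omega$. Therefore
$$\lambda\big(G([\cdot])\big)=\int EG(\tau^z)\,dz\ge0.$$
Letting $n\to\infty$ gives $\lambda(G)\ge0$, a contradiction. ∎

**Proof of (b)⇒(d).** Let $\mathcal M=\{G\in\mathcal C:G>J_\psi\text{ on }K\}$, and let $(H_n)$ be dense in $\mathcal M$. By the definition of $J_\psi$, we have $J_\psi(\mu)=\inf_n\mu(H_n)$ for $\mu\in K$.

Put $G_1=H_1$. Given $G_n\in\mathcal M$, Lemma 11 and (S) give $A\in\mathcal C$ such that
$$J_\psi<A,\qquad A<G_n,\qquad A<H_{n+1}\quad\text{on }K.$$
By compactness and semicontinuity, these inequalities hold with a uniform margin. By Lemma 12, choose a pathwise nonnegative $R\in\mathcal C$ so close to $G_n-A$ on $K$ that $G_{n+1}=G_n-R$ satisfies $J_\psi<G_{n+1}<H_{n+1}$ on $K$.

The fields $G_n$ decrease pathwise to some $\Psi\in\mathcal U$. By monotone convergence and (6),
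$$E\Psi(\tau)=\lim_nEG_n(\tau)=J_\psi(\delta_\tau)=E\psi(\tau).$$
This completes the proof of Theorem 2. ∎

## 6. Proof of Theorem 3

Property (5) does not require separability. Let $c$ be the value of the infinite problem, and put $\theta_0=S$. Given $\theta_1\le\dots\le\theta_{k-1}$, define for $n\ge k$ and $\theta\ge\theta_{k-1}$
$$f_n^k(\theta)=\sup\big\{E\psi_n(\theta_1,\dots,\theta_{k-1},\theta,\tau_{k+1},\dots,\tau_n):\theta\le\tau_{k+1}\le\dots\le\tau_n\big\}.$$
By pasting, $f_n^k(\theta)$ is the expectation of the corresponding conditional essential supremum, which is local in $\theta$. So $f_n^k$ is bounded and modular. It decreases in $n$.

To see that it is usc at $\theta$, put
$$D(t)=\sum_{j<k}|t_j-\theta_j|+|t_k-\theta|+\sum_{k\le j<n}(t_j-t_{j+1})^+.$$
For $\sigma\ge\theta_{k-1}$ and $l\ge1$,
$$f_n^k(\sigma)\le V(\psi_n-lD)+lE|\sigma-\theta|.$$
By (5), $V(\psi_n-lD)\downarrow f_n^k(\theta)$ as $l\to\infty$. This proves upper semicontinuity.

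Suppose that $\sup f_n^k\ge c$ for all $n\ge k$. This holds for $k=1$. Lemma 5 gives $\theta_k\ge\theta_{k-1}$ with $f_n^k(\theta_k)\ge c$ for all $n\ge k$. For $n>k$ we have $\sup f_n^{k+1}=f_n^k(\theta_k)$, so the construction continues.

Taking $n=k$ gives $E\psi_k(\theta_1,\dots,\theta_k)\ge c$. By monotone convergence, the sequence $(\theta_k)$ is optimal.

Finally, for a usc field $G$ on $[0,T]^{\mathbb N}$ bounded above by an integrable variable, take
$$\psi_n=(-n)\vee\sup_{t_{n+1},t_{n+2},\dots}G.$$
These are rewards in $\mathcal U$, so they are stable by Theorems 1 and 2. They decrease to $G$. ∎

## 7. Proof of Theorem 4

Let $T=4$, and use the augmented filtration of a Brownian motion $W$.

**(i)** For $n\ge1$, let $\sigma_n$ be a function of $W_{1+2^{1-n}}-W_{1+2^{-n}}$ that is uniformly distributed on $[3,4]$. Let $b_n$ be a continuous $[0,1]$-valued function supported in $(2^{-n},2^{1-n})$, with $b_n(x_n)=1$ for some $x_n$. Put
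$$\Psi(s,t)=\sum_{n\ge1}\Big(1-\frac1n\Big)b_n(s)\big(1-n|t-\sigma_n|\big)^+.$$
This field is $\mathcal F_2$-measurable and vanishes for $t\le2$, so it is adapted. Each $\sigma_n$ is a stopping time, and $\Psi(x_n,\sigma_n)=1-1/n$. Since $\Psi<1$ everywhere, the value is $1$ and is not attained.

For continuity, fix $\beta\in\mathcal T$ and $\varepsilon>0$. Let $\mathcal G_m$ be generated by $\mathcal F_1$ and the increments of $W$ on $[1+2^{-m},4]$. These σ-fields increase to $\mathcal F_4$. Choose $m\ge1/\varepsilon$ such that $\beta_m=E[\beta\mid\mathcal G_m]$ satisfies $P(|\beta-\beta_m|>\varepsilon)\le\varepsilon$.

Let $\Psi_{>m}$ be the sum of the terms with $n>m$, and let $\alpha,\beta'\in\mathcal T$. The events $\{b_n(\alpha)>0\}$ are disjoint and belong to $\mathcal F_1$. For $n>m$, $\sigma_n$ is independent of $\mathcal G_m$. Hence
$$\begin{aligned}E\Psi_{>m}(\alpha,\beta')&\le P(|\beta'-\beta|>\varepsilon)+\varepsilon+\sum_{n>m}P\big(b_n(\alpha)>0,\ |\beta_m-\sigma_n|\le3\varepsilon\big)\\&\le P(|\beta'-\beta|>\varepsilon)+7\varepsilon.\end{aligned}$$
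This bound is uniform in $\alpha$, and $\Psi-\Psi_{>m}\in\mathcal C$. Both continuity assertions follow.

**(ii)** We use the mechanism of Tsirelson's equation [13]. Put $s_k=2^{-k}$, and for $k\ge1$ let $\xi_k$ be the sign of $W_{s_k}-W_{s_{k+1}}$. Choose continuous $g_k:[0,T]\to[-1,1]$ that vanishes on $[0,s_k]$, equals $-1$ somewhere in $(s_k,s_{k-1})$, and equals $1$ on $[s_{k-1},T]$. The field
$$\Phi(t)=\sum_{k\ge1}2^{-k-1}\big(1+\xi_kg_k(t_k)g_{k+1}(t_{k+1})\big)$$
is continuous, $[0,1]$-valued and $\mathcal F_{\sup_kt_k}$-measurable.

Write $a_k=g_k(\tau_k)$. This variable is always $\mathcal F_{s_{k-1}}$-measurable. Conversely, every $\mathcal F_{s_k}$-measurable sign can be realized as $a_k$. Choosing $a_k=\xi_k\cdots\xi_N$ for $k\le N$ and $a_{N+1}=1$ gives $\Phi\ge1-2^{-N}$. So the value is $1$.

An optimal sequence would satisfy $a_k=\xi_ka_{k+1}\in\{-1,1\}$ a.s. for all $k$. Then
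$$a_1=(\xi_1\cdots\xi_{k-1})\,\xi_k\,(\xi_{k+1}a_{k+2}).$$
Let $\mathcal H_k$ be generated by the increments of $W$ after $s_k$. The first factor is $\mathcal H_k$-measurable and the last is $\mathcal F_{s_{k+1}}$-measurable. The middle factor is centred and independent of $\mathcal H_k\vee\mathcal F_{s_{k+1}}$. Thus $E[a_1\mid\mathcal H_k]=0$ for all $k$. Since $\mathcal H_k$ increases to $\mathcal F_T$ up to null sets, $a_1=0$. This contradicts $|a_1|=1$. ∎
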